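# Information Velocity with and without Feedback: The Contraction Bound Is Not Tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following problem of relaying: one bit must cross a line of $m$ binary symmetric channels, each with crossover probability $p$, within $n$ time slots. The largest ratio $m/n$ compatible with vanishing error is the information velocity. A classical contraction argument bounds it by $\delta^2$, where $\delta=1-2p$. It has been open whether this bound is attained, even in the limit of high noise. We show that it is not, and we analyze how closely it can be approached with feedback. First, we describe a protocol in which each node tracks its predecessor by one-bit threshold comparisons, and prove that it achieves velocity $\delta^2/[1+(1-\delta^2)]$. Second, we prove that no protocol, with or without feedback, exceeds $\delta^2/[1+c(1-\delta^2)]$, where $c>0$ is an explicit universal constant. Above this speed, the error probability tends to $1/2$ exponentially fast. We also show that the contraction bound is not attained on any non-trivial finite channel with positive transition probabilities.

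**Keywords:** Information velocity; relay networks; feedback; strong data processing; one-bit quantization; stochastic approximation.

## I. Introduction

Classical coding theory treats a single noisy link, but messages in a sensor network or a distributed computation must often pass through many. The relays then face a conflict between speed and reliability. If they forward each symbol at once, the message is lost after a bounded number of hops. If each waits until it can decode reliably, then $m$ hops take time of order $m\log m$. The *information velocity* is the largest number of hops per slot at which one bit can travel reliably, when the relays may use any causal strategy.

This quantity has been studied in both computer science and information theory. Work of Rajagopalan and Schulman [17] and of Evans and Schulman [5] bounds it by the contraction coefficient of a link, which is $(1-2p)^2$ for the binary symmetric channel (BSC); see Polyanskiy and Wu [15] for a general account of the method. The problem of finding the velocity, due to Polyanskiy, motivated the two-hop problem of Huleihel et al. [7]. That problem was also studied by Jog and Loh [10], and was solved by Ling and Scarlett [12]. Positivity of the velocity follows from the coding theorem in [17]. Ling and Scarlett [13] gave a simple protocol, and showed that the velocity has order $(1-2p)^2$ at high noise. A parallel line of work treats erasure links [3], where the contraction bound is attained, and Gaussian links with feedback [2]; see also Inovan [8]. To our knowledge, no smaller upper bound was known for the BSC at any noise level, even asymptotically.

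This paper shows that the contraction bound is not tight. Our starting point is an idea of Rajagopal and Wainwright [16] from decentralized quantile estimation. They feed back the receiver's running estimate, use it as the threshold for the next one-bit message, and update it by stochastic approximation [18]. One-bit messages and channel noise then cost only constant factors. We use this idea twice. Placing such a recursion on every link gives a protocol within a factor $2-(1-2p)^2$ of the contraction bound. Conversely, in *any* protocol the posterior mean at each relay obeys a recursion of this kind, with a random gain. We prove that this recursion must lose a constant factor on average. The exact velocity remains undetermined.

Section II gives the model, the protocol and the main results, and Section III contains the proofs. Section IV treats other channels and unequal links, and Section V closes with open questions.

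## II. Problem Set-up and Relaying Protocol

### A. Relaying along a line

The nodes are labeled $0,1,\dots,m$, and link $i$ runs from node $i-1$ to node $i$. Node $0$ holds a uniform bit $\theta\in\{-1,+1\}$. At time $t=0,\dots,n-1$, link $i$ is given an input $X_i(t)\in\{-1,+1\}$. It delivers $Y_i(t+1)$, which is this input flipped with probability $p\in(0,\frac12)$. All flips are independent of each other and of $\theta$. At time $n$, node $m$ guesses $\theta$, with error probability $P_e$. We write
$$q=1-p,\qquad \delta=1-2p,\qquad \nu=1-\delta^2=4pq .$$

We distinguish three models, according to the outputs up to time $t$ that node $i$ may use.

- *No feedback:* the outputs of link $i$.
- *Local feedback:* the outputs of links $i$ and $i+1$.
- *Full feedback:* the outputs of all links $j\ge i$.

For node $0$, the bit $\theta$ takes the place of link $0$. Nodes may randomize. A speed $u$ is *achievable* if there are protocols with $m=\lfloor un\rfloor$ and $P_e\to0$ as $n\to\infty$. The suprema of the achievable speeds in the three models satisfy
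$$v\le v_{\rm loc}\le v_{\rm full}.$$

### B. The contraction benchmark

Let $Y$ be the output of a channel with input $X$. Let $D$ be a real random variable with finitely many values and mean zero, such that $D\to X\to Y$ is a Markov chain. The *contraction coefficient* of the channel is
$$\eta=\sup_{(D,X)}\frac{\mathbb E\big[\mathbb E[D\mid Y]^2\big]}{\mathbb E[D^2]} . \tag{1}$$
For the BSC we have $\eta=\delta^2$, and the classical bound is $v\le\delta^2$.

A link that delivers a packet intact with probability $\eta$, and erases it otherwise, also has coefficient $\eta$. On such links, simple repetition moves the message at speed $\eta$. The question is therefore whether bit flips can be made as harmless as erasures.

### C. Protocol specification

The protocol in Table I uses local feedback. Node $i$ keeps an integer $s_i(t)$, together with a copy of $s_{i+1}(t)$. Neighboring states always have opposite parity, so there are no ties.

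> **Algorithm: Relaying by threshold comparisons**
>
> Fix a drift $\beta\in(0,\delta)$. Set $s_i(0)=0$ for even $i$, and $s_i(0)=1$ for odd $i$. The source state $s_0$ takes i.i.d. $\pm1$ steps with mean $\theta\beta$. In each slot, on each link $i$:
>
> (a) *Local decision:* node $i-1$ sends $X_i(t)=\operatorname{sign}\big(s_{i-1}(t)-s_i(t)\big)$.
>
> (b) *State update:* node $i$ sets $s_i(t+1)=s_i(t)+Y_i(t+1)$.
>
> (c) *Feedback:* node $i-1$ learns $Y_i(t+1)$ and updates its copy of $s_i$.
>
> At time $n$, node $m$ outputs the sign of $s_m(n)$.

**Table I.** The threshold protocol.

Each link thus runs a single-sensor version of the recursion in [16], with a constant step size. The use of stochastic approximation as a feedback code goes back to Schalkwijk and Kailath [19]. Relays that track one another linearly appear in the Gaussian scheme of [2].

### D. Velocity results

**Theorem 1 (Threshold protocol).** *Let $p\in(0,\frac12)$.*

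*(a) If $0<u<\dfrac{\delta^2-\beta^2}{2-\delta^2-\beta^2}$ and $m\le un$, then the error probability of the threshold protocol decays exponentially in $n$.*

*(b) Consequently,*
$$v_{\rm loc}\ \ge\ \frac{\delta^2}{1+\nu}.$$

**Theorem 2 (All protocols).** *Let $p\in(0,\frac12)$ and $c=1/20000$, and consider any protocol with full feedback.*

*(a) For all $m$ and $n$, the best decision at node $m$ satisfies*
$$(1-2P_e)^2\le\frac{\delta^2n+1}{(1+c\nu)\,m}.$$
*Consequently,*
$$v\le v_{\rm full}\le\frac{\delta^2}{1+c\nu}.$$

*(b) If $u>\delta^2/(1+c\nu)$ and $m\ge un$, then $|1-2P_e|$ decays exponentially in $n$.*

*Remarks:* Theorem 2 gives $v<\delta^2$ at every noise level. The gap also persists in both limits:
$$\limsup_{p\to1/2}\frac{v}{(1-2p)^2}\le\frac1{1+c}<1,\qquad \liminf_{p\to0}\frac{1-v}{p}\ge4(1+c)>4 .$$
We have not tried to optimize $c$.

### E. Comparative Analysis

The two theorems are easiest to compare in terms of time per hop. In either feedback model, they give
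$$c\,\frac{\nu}{\delta^2}\ \le\ \frac1{\text{velocity}}-\frac1{\delta^2}\ \le\ \frac{\nu}{\delta^2}.$$
The excess over the benchmark is thus determined up to a universal constant, uniformly in $p$.

The source of this excess is quantization. If a symmetric discrepancy $D$ is reported through its sign, the ratio in (1) equals $\delta^2$ times $(\mathbb E|D|)^2/\mathbb E D^2$. For Gaussian $D$ this factor is $2/\pi$, which accounts for the constant $\pi/2$ in [16]. In the threshold protocol with small drift, the discrepancy has a two-sided geometric law, and the factor is $1/(1+\nu)$.

No loss occurs when $D$ takes two equally likely values, so a converse must rule out keeping $D$ close to this form. The intuition is as follows. A noisy output moves the receiver's estimate toward one of the two values, but cannot exclude the other. The largest possible discrepancy therefore grows, and new information at the sender cannot reduce it. Since it cannot grow forever, there must be slots in which the link is used inefficiently. We make this precise with a potential function. A related strict loss is known for reconstruction on trees with bounded messages [9]; here the relays have unlimited memory, and the argument is different.

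## III. Analysis

We begin with facts that hold for every protocol with full feedback. Since $P_e$ is an average over any internal randomness, it suffices for the converse to treat deterministic protocols. All random variables then take finitely many values.

For $i\ge1$, let $\mathcal F_i(t)$ be generated by the outputs of the links $j\ge i$ up to time $t$. Let $\mathcal F_0(t)$ be generated by $\mathcal F_1(t)$ and $\theta$. These $\sigma$-fields increase in $t$ and decrease in $i$, and $X_i(t)$ is $\mathcal F_{i-1}(t)$-measurable. Define
$$M_i(t)=\mathbb E[\theta\mid\mathcal F_i(t)],\qquad I_i(t)=\mathbb E M_i(t)^2,\qquad D_i(t)=M_{i-1}(t)-M_i(t).$$
Then $I_0(t)=1$, and $I_i(0)=0$ for $i\ge 1$. By orthogonality,
$$G_i(t):=\mathbb E D_i(t)^2=I_{i-1}(t)-I_i(t),\qquad \sum_{i=1}^mG_i(t)\le1. \tag{2}$$
The best decision at node $m$ satisfies $1-2P_e=\mathbb E|M_m(n)|\le\sqrt{I_m(n)}$.

**Lemma 1.** *Condition on an atom of $\mathcal F_i(t)$. Put $D=D_i(t)$, $X=X_i(t)$, $Y=Y_i(t+1)$ and $\Delta=\mathbb E[D\mid Y]$.*

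*(a) We have $\mathbb ED=0$, and $D\to X\to Y$ is a Markov chain. The law of $D$ given $\mathcal F_i(t+1)$ is its law given $Y$.*

*(b) With $\mathcal H=\mathcal F_{i-1}(t)\vee\mathcal F_i(t+1)$, we have*
$$M_i(t+1)-M_i(t)=\Delta,\qquad \mathbb E[D_i(t+1)\mid\mathcal H]=D-\Delta .$$

*Proof:* Given $\mathcal F_0(t)$, the new outputs are independent, and each depends only on its own input. For $j>i$ the input $X_j(t)$ is constant on our atom, so the outputs of these links are independent of $(D,X,Y)$. Together with the tower property, this gives (a).

For $j\ge i$ the input $X_j(t)$ is $\mathcal F_{i-1}(t)$-measurable, so $\mathbb E[\theta\mid\mathcal H]=M_{i-1}(t)$. Since $\mathcal F_i(t+1)\subseteq\mathcal H\subseteq\mathcal F_{i-1}(t+1)$, part (b) follows from the tower property and (a). ∎

**The one-bit recursion:** For a pair $(D,X)$ with $\mathbb ED=0$, write
$$V=\mathbb ED^2,\quad J=\mathbb E\Delta^2,\quad \bar x=\mathbb EX,\quad g=\mathbb E[DX],\quad \gamma=\frac{g}{1-\delta^2\bar x^2}.$$
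Every function of the binary variable $Y$ is affine, and $\mathbb E[DY]=\delta g$. Linear regression therefore gives
$$\Delta=\delta\gamma\,(Y-\delta\bar x),\qquad J=\delta^2\gamma g . \tag{3}$$
Thus $M_i$ follows a one-bit stochastic approximation with gain $\delta\gamma$.

**The loss in one slot:** Define $e=D-\gamma(X-\bar x)$. Expanding the square gives
$$V-J/\delta^2=\mathbb Ee^2+\nu\gamma^2\bar x^2=:\nu\sigma^2,\qquad \sigma\ge0 . \tag{4}$$
In particular $J\le\delta^2V$. Summing this inequality over $i$ and $t$ recovers the classical bound.

### A. Proof of Theorem 1

Assume that $\theta=+1$. We use only that $s_i(0)\ge-1$ and that $s_i(0)$ has the parity of $i$. The case $\theta=-1$ then follows by negating all states.

The gap $d_i=s_{i-1}-s_i$ is an odd integer. Given a gap $d$, the link outputs $+1$ with probability $f(d)$, where $f(d)=q$ for $d>0$ and $f(d)=p$ for $d<0$. Put $a=(1+\beta)/2$, and define a law $\pi$ on the odd integers by
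$$(1-a)\,\pi(d+2)f(d+2)=a\,\pi(d)\,[1-f(d)]. \tag{5}$$
Its two tails are geometric, with ratios $r_+=\frac{ap}{(1-a)q}$ and $r_-=\frac{(1-a)p}{aq}$. Both are less than one because $\beta<\delta$.

We start with an analogue of Burke's output theorem for queues [1], [6], [14].

**Lemma 2.** *Suppose that the steps of $s_{i-1}$ are i.i.d. with mean $\beta$, that $d_i(0)\sim\pi$, and that these steps, $d_i(0)$ and the noise on link $i$ are independent.*

*(a) The steps of $s_i$ are i.i.d. with mean $\beta$.*

*(b) The mean of $\pi$ is*
$$\varphi=\beta\,\frac{2-\delta^2-\beta^2}{\delta^2-\beta^2}.$$

*Proof:* (a) Suppose the gap has law $\pi$ before a slot. Let $Y$ be the output in that slot, and let $d'$ be the new gap. Splitting according to the sender's step and using (5), we get
$$\mathbb P(Y=+1,\ d'=d)=a\pi(d)f(d)+(1-a)\pi(d+2)f(d+2)=a\,\pi(d),$$
$$\mathbb P(Y=-1,\ d'=d)=(1-a)\pi(d)[1-f(d)]+a\pi(d-2)[1-f(d-2)]=(1-a)\,\pi(d).$$
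Hence $d'\sim\pi$, independently of $Y$. By induction, $Y_i(1),\dots,Y_i(t),d_i(t)$ are independent with the required laws.

(b) Since $\mathbb EY=\beta$, the gap is positive with probability $(\delta+\beta)/(2\delta)$. Its mean absolute value, given that its sign is $\pm$, is
$$\frac{1+r_\pm}{1-r_\pm}=\frac{1\mp\beta\delta}{\delta\mp\beta}.$$
Therefore
$$\varphi=\frac{(\delta+\beta)(1-\beta\delta)}{2\delta(\delta-\beta)}-\frac{(\delta-\beta)(1+\beta\delta)}{2\delta(\delta+\beta)},$$
which simplifies to the stated value. ∎

Next we compare the protocol with a stationary copy, using a monotone coupling of the kind that is standard for particle systems [11]. Run two copies $\tilde s$ and $s$ with the same parities and the same source steps. In both copies, link $i$ outputs $+1$ when a shared uniform variable $U_i(t)$ is at most $f$ of the current gap.

The coordinatewise order $\tilde s\le s$ is preserved. Indeed, if $\tilde s_i<s_i$, then they differ by at least $2$, and one step cannot reverse them. If $\tilde s_i=s_i$, then $\tilde d_i\le d_i$, and so $\tilde Y_i\le Y_i$.

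By hypothesis, $\alpha:=(\beta-u\varphi)/5$ is positive, and $m\le n$. Choose an even integer $h\in[\alpha n+1,\alpha n+3]$. Start $\tilde s$ from $\tilde s_0(0)=-h$, with independent gaps of law $\pi$. The path of $\tilde s_{i-1}$ does not depend on the initial gaps or the noise of the links $j\ge i$. Lemma 2 therefore applies to each link in turn, and the steps of $\tilde s_m$ are i.i.d. with mean $\beta$.

Since $\pi$ has geometric tails, Chernoff and union bounds show that, except with exponentially small probability,
$$\max_{i\le m}\Big|\sum_{j\le i}\big(\tilde d_j(0)-\varphi\big)\Big|\le\alpha n,\qquad \sum_{t=1}^n\tilde Y_m(t)\ge(\beta-\alpha)n .$$
On this event, $\tilde s_i(0)\le-h+\alpha n\le-1\le s_i(0)$ for every $i$. Consequently
$$s_m(n)\ge\tilde s_m(n)\ge-h-m\varphi-\alpha n+(\beta-\alpha)n\ge2\alpha n-3,$$
which is positive for large $n$. This proves (a), and letting $\beta\to0$ proves (b). ∎

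### B. Proof of Theorem 2

We need a version of the largest possible discrepancy that discounts very unlikely values. For $\varepsilon>0$, define
$$\Psi_\varepsilon(D)=\max_{L\ge0,\ \mathbb EL=1}\ \frac{(\mathbb E[LD])^2}{1+\varepsilon\,\mathbb EL^2}. \tag{6}$$
This is a penalized form of the worst-case mean over a $\chi^2$ ball, familiar from robust optimization [4]. Replacing $L$ by $\mathbb E[L\mid D]$ cannot decrease the ratio. Hence $\Psi_\varepsilon$ depends only on the law of $D$, and has a maximizer that is a function of $D$.

Let $\Psi'_\varepsilon(y)$ be the value of (6) for the conditional law of $D-\Delta$ given $Y=y$. We use three properties.

**(P1)** If $D=D'+D''$ with $|D'|\le B$, then
$$|\mathbb E[LD]|\le B+\sqrt{\mathbb E[D''^2]\,\mathbb EL^2},\qquad \Psi_\varepsilon(D)\le B^2+\mathbb E[D''^2]/\varepsilon .$$
Both bounds follow from the Cauchy–Schwarz inequality. In particular, $\Psi_\varepsilon(D)\le V/\varepsilon$.

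**(P2)** For any $\sigma$-field $\mathcal H$, we have $\Psi_\varepsilon(\mathbb E[D\mid\mathcal H])\le\Psi_\varepsilon(D)$. To see this, use an $\mathcal H$-measurable maximizer for the left side on the right side.

**(P3)** Let $\ell_y(x)=\mathbb P(Y=y)/\mathbb P(Y=y\mid X=x)$. For any density $L$ that is a function of $(D,X)$,
$$\Psi'_\varepsilon(y)\ \ge\ \frac{\big(\mathbb E[LD]-\Delta(y)\big)^2}{1+\varepsilon\,\mathbb E[L^2\ell_y(X)]}.$$
Indeed, the posterior law of $(D,X)$ has density $1/\ell_y(X)$ with respect to the prior. Thus $L\ell_y(X)$ is a density with respect to the posterior, and we may use it in (6).

The main step shows that a slot with small loss must increase the potential.

**Lemma 3.** *Let $\varepsilon=\nu/120$. For every pair $(D,X)$ with $\mathbb ED=0$,*
$$\mathbb E\Psi'_\varepsilon(Y)-\Psi_\varepsilon(D)\ \ge\ \frac J2-10^4\,\delta^2\sigma^2\ =\ \frac J2-\frac{10^4}{\nu}\,(\delta^2V-J).$$

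*Proof:* We abbreviate the two potentials as $\Psi'$ and $\Psi$. By (4), we have $|\gamma\bar x|\le\sigma$ and $\mathbb Ee^2\le\nu\sigma^2$.

*Case 1: $\delta\le\frac12$.* Put $R=\mathbb E(D-gX)^2=V-g^2$. Equations (3) and (4) give
$$R=\nu\sigma^2+\delta^2\gamma g\bar x^2\le\sigma^2,\qquad J/\delta^2\le V\le g^2+\sigma^2 . \tag{7}$$
If $g\ne0$, let $E$ be the event that $X$ takes its less likely value, and let $r=\mathbb P(E)\le\frac12$. Then $|\mathbb E[D\mathbf 1_E]|=|g|/2$, so the choice $L=\mathbf 1_E/r$ gives
$$\Psi\ge\frac{g^2}{4r^2+4\varepsilon r}\ge\frac{g^2}{1+2\varepsilon}. \tag{8}$$
The resulting bound on $\Psi$ also holds when $g=0$.

Now let $L$ be a maximizer in (6) that is a function of $D$. Put
$$\mu=\mathbb E[LD],\qquad k=\varepsilon\,\mathbb EL^2,\qquad w=\frac{k}{1+k},$$
so that $\Psi=\mu^2/(1+k)$.

We first bound $w\Psi$. Applying (P1) with $D'=gX$ gives
$$\sqrt\Psi\le|g|\sqrt{1-w}+\sqrt{wR/\varepsilon}.$$
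Multiplying by $2\sqrt\Psi$ and using the arithmetic–geometric mean inequality twice,
$$2\Psi\le g^2+(1-w)\Psi+\tfrac12w\Psi+2R/\varepsilon .$$
Together with (8), this yields
$$w\Psi\le2(g^2-\Psi)+4R/\varepsilon\le4\varepsilon g^2+4R/\varepsilon . \tag{9}$$

We next bound $\mathbb E\Psi'$. Let $k_y=\varepsilon\,\mathbb E[L^2\ell_y(X)]$ and $T=\mu-\delta gY$. Apply (P3), and then the inequality $x^2/b\ge2xz-bz^2$ with $z=T/(1+k)$:
$$\mathbb E\Psi'\ \ge\ \frac{\mathbb E[\,2(\mu-\Delta)T-T^2\,]}{1+k}-\frac{\mathbb E[\,T^2(k_Y-k)\,]}{(1+k)^2}. \tag{10}$$
Since $\mathbb E\Delta=0$ and $\mathbb E[\Delta Y]=\delta g$, the first numerator equals $\mu^2+\delta^2g^2$.

For the second numerator, note that $\ell_y(x)=(1+\delta\bar xy)/(1+\delta xy)$. For fixed $x=\pm1$, direct calculation gives
$$\mathbb E[\ell_Y(x)-1]=\frac{\delta^2(x-\bar x)^2}{\nu},\qquad \mathbb E\big[Y(\ell_Y(x)-1)\big]=-\frac{\delta(x-\bar x)(1-\delta^2x\bar x)}{\nu}.$$
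Using $|x-\bar x|\le2$, $\delta^2\le\frac14$ and $\nu\ge\frac34$, we obtain
$$\mathbb E\big[T^2(\ell_Y(x)-1)\big]\le\frac{\delta^2}{\nu}\Big[4(\mu^2+\delta^2g^2)+4(1+\delta^2)|\mu g|\Big]\le\frac{\delta^2}{3}\,(26\mu^2+14g^2).$$
Now $k_y-k$ is a combination of $\ell_y(1)-1$ and $\ell_y(-1)-1$, with nonnegative weights that sum to $k$ and do not depend on $y$. The second numerator in (10) is therefore at most $k$ times the last bound. Hence
$$\mathbb E\Psi'-\Psi\ \ge\ \delta^2\Big[g^2-\frac w3\,(26\Psi+17g^2)\Big]\ \ge\ \delta^2\,[\,g^2-15w\Psi\,],$$
where the last step uses (8) and $\varepsilon\le1/120$.

Finally, $60\varepsilon\le\frac12$ and $60/\varepsilon\le9600$. Substituting (9) and then (7) gives
$$\mathbb E\Psi'-\Psi\ \ge\ \delta^2\big[\tfrac12g^2-9600\sigma^2\big]\ \ge\ \tfrac12J-9601\,\delta^2\sigma^2 .$$

*Case 2: $\delta>\frac12$.* Applying (P1) with $D''=e$ gives
$$\Psi\le(|\gamma|+\sigma)^2+120\sigma^2\le1.1\gamma^2+131\sigma^2 .$$
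Also $J\le\gamma^2$ and $10^4\delta^2\ge2500$. It therefore suffices to show that
$$\mathbb E\Psi'\ge1.6\gamma^2-2369\sigma^2 .$$
If $\sigma\ge|\gamma|/30$, the right side is not positive, and we are done. Otherwise $\gamma\ne0$ and $|\bar x|<1/30$.

Given $Y=y$, consider the event $X=-y$ that the link has flipped its input. Its posterior probability is
$$r_y=\frac{p\,(1-\bar xy)}{1+\delta\bar xy}\ge\frac p2\ge\frac\nu8 .$$
The conditional mean of $D$ on this event is $-yg/(1-\bar xy)$. This has the sign of $-y\gamma$, and magnitude at least $|\gamma|(1-|\bar x|)$. By (3), $\Delta(y)$ has the opposite sign, and magnitude at least $\delta|\gamma|(1-|\bar x|)$. Taking the normalized indicator of the event in (6), we find for both values of $y$ that
$$\Psi'(y)\ge\frac{(1+\delta)^2(1-|\bar x|)^2\gamma^2}{1+\varepsilon/r_y}\ge\frac{(1.45)^2\gamma^2}{1+1/15}\ge1.6\gamma^2 .$$
This proves the lemma. ∎

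We now complete the proof of the theorem. Let $\psi_i(t)$ be the expected value of $\Psi_\varepsilon$, evaluated at the conditional law of $D_i(t)$ given $\mathcal F_i(t)$. By (P1),
$$0\le\psi_i(t)\le120\,G_i(t)/\nu .$$

Average Lemma 3 over the atoms of $\mathcal F_i(t)$. The average of $V$ is $G_i(t)$. By Lemma 1, the average of $J$ is $I_i(t+1)-I_i(t)$. By Lemma 1 and (P2), the average of $\mathbb E\Psi'$ is at most $\psi_i(t+1)$. Writing $A=1+c\nu$, we obtain
$$A\,[I_i(t+1)-I_i(t)]\le\delta^2G_i(t)+10^{-4}\nu\,[\psi_i(t+1)-\psi_i(t)].$$
Summing over time shows that, for every $\tau\le n$,
$$A\,I_i(\tau)\ \le\ \delta^2\sum_{t<\tau}G_i(t)+G_i(\tau). \tag{11}$$

(a) Take $\tau=n$ and sum (11) over $i$. Using (2) and $I_i(n)\ge I_m(n)$, we get $A\,m\,I_m(n)\le\delta^2n+1$, which is the claim.

(b) Fix $z\in(0,1)$, and put
$$Q(t)=1+z+z\sum_{i=1}^m(1+z)^iI_i(t).$$
Summation by parts gives $\sum_i(1+z)^iG_i(t)\le Q(t)$. Multiplying (11) by $z(1+z)^i$ and summing over $i$ therefore yields
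$$(A-z)\,Q(\tau)\le A(1+z)+z\delta^2\sum_{t<\tau}Q(t).$$
By the discrete Gronwall inequality,
$$z(1+z)^m\,I_m(n)\le Q(n)\le\frac{A(1+z)}{A-z}\exp\Big(\frac{nz\delta^2}{A-z}\Big).$$
Since $u>\delta^2/A$, we can choose $z$ so small that $u\log(1+z)>z\delta^2/(A-z)$. Then $I_m(n)$ decays exponentially in $n$. ∎

## IV. Some extensions

We now consider links that are not binary symmetric, and lines whose links have different noise levels.

### A. Other channels

Replace each link by a channel $W$ with finite input and output alphabets, and define the velocities as before. The classical bound is the coefficient $\eta$ in (1). The feature of the BSC that matters for a strict gap is that no output excludes any input.

**Theorem 3 (General channels).** *Suppose that all transition probabilities of $W$ are positive, and that its rows are not all equal. Then there is a constant $A>1$, depending only on $W$, such that:*

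*(a) $v\le v_{\rm full}\le\eta/A<\eta$.*

*(b) If $u>\eta/A$ and $m\ge un$, then $|1-2P_e|$ decays exponentially in $n$.*

The proof is given in the Appendix. Erasure links show that the positivity assumption cannot simply be dropped. The constant obtained there tends to $1$ for very noisy channels, so Theorem 3 does not replace Theorem 2.

### B. Unequal links

Suppose that link $i$ is a BSC with parameter $\delta_i\in[\delta_0,1)$, where $\delta_0>0$ is fixed. Define
$$N_m(\kappa)=\sum_{i=1}^m\frac{1+\kappa(1-\delta_i^2)}{\delta_i^2}.$$
The contraction benchmark for the travel time is $N_m(0)$.

**Proposition 1.** *For each $\zeta>0$ there is a drift $\beta$, depending only on $\zeta$ and $\delta_0$, for which the threshold protocol has $P_e\to0$ whenever $m\to\infty$ and $n\ge(1+\zeta)N_m(1)$. Conversely, every protocol with full feedback satisfies*
$$(1-2P_e)^2\le\frac{n+\delta_0^{-2}}{N_m(c)}.$$

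*Proof:* In Lemma 2, the output steps have mean $\beta$ whatever the noise level. The lemma thus still applies link by link, with mean gaps $\varphi_i$. Choose $\beta<\delta_0/2$ so small that
$$\varphi_i\le\beta\,(1+\zeta/2)\,\frac{2-\delta_i^2}{\delta_i^2}\qquad\text{for all }\delta_i\in[\delta_0,1).$$
Then $\beta n-\sum_i\varphi_i$ is at least a fixed positive multiple of $n$. The gaps have uniformly geometric tails, and $m\le n$, so the proof of Theorem 1 applies.

For the converse, inequality (11) holds on each link with that link's own parameter. Divide it by $\delta_i^2$, sum over $i$, and use (2). ∎

In particular, the relays in the threshold protocol need not know any of the noise levels.

## V. Discussion

We have shown that one bit cannot cross a line of binary symmetric channels at the speed given by the contraction coefficient. This holds at every noise level, in the high-noise limit, and under full feedback. With one bit of local feedback per slot, threshold comparisons achieve more than half of that speed. Their excess delay over the benchmark is optimal up to a universal constant.

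The exact velocities remain open. With feedback, the time per hop is $[1+\kappa(1-\delta^2)]/\delta^2$ for some $\kappa=\kappa(p)\in[c,1]$. Our converse examines one link at a time and lets the sender's information arrive in an arbitrary way. A sharper bound might use the fact that this information has itself crossed a noisy link. Theorem 1 relies on feedback, so it does not improve the known lower bounds on $v$. It would be interesting to know whether $v<v_{\rm loc}$.

## Appendix

**Proof of Theorem 3:** Lemma 1 and properties (P1)–(P3) hold for $W$ with the same proofs. We need only a substitute for Lemma 3.

Let $\omega\le\frac12$ be the smallest transition probability of $W$. Since the rows differ, $\eta>0$. Fix $(D,X)$ with $\mathbb ED=0$, and keep the notation $\Delta$, $V$ and $J$. Write $\Psi_j$ and $\Psi_j'$ for the potentials with $\varepsilon=\omega^j$.

We first bound $\Psi_j$ from above. Let $F=\mathbb E[\Delta\mid X]$. Applying (1) to $F$ gives
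$$\mathbb EF^2=\mathbb E\big[\mathbb E[F\mid Y]\,\Delta\big]\le\sqrt{\eta\,\mathbb EF^2\cdot J},$$
so that $\mathbb EF^2\le\eta J$. The Markov property gives $\mathbb E[DF]=J$. Therefore
$$\mathbb E(D-F/\eta)^2\le V-J/\eta .$$
Every output has probability at least $\omega$, so $F^2\le\max_y\Delta(y)^2\le J/\omega$. By (P1),
$$\Psi_j\le\frac{J}{\omega\eta^2}+\frac{\eta V-J}{\eta\,\omega^j}. \tag{12}$$

For a lower bound, take $L=1/\ell_y(X)$. This density satisfies $\mathbb E[LD]=\Delta(y)$ and $\mathbb EL^2\le1/\omega$. Maximizing over $y$ gives $\Psi_j\ge J/2$ for all $j\ge1$.

Now let $L$ be a function of $D$ that attains $\Psi_j$. Put $\mu=\mathbb E[LD]$ and $k=\omega^j\,\mathbb EL^2$. Since $\ell_y\le1/\omega$, property (P3) gives
$$\mathbb E\Psi'_{j+1}\ge\frac{\mu^2+J}{1+k}=\Psi_j+J-\frac{Jk}{1+k}.$$
Using the same $L$ in the definition of $\Psi_{j+1}$ gives
$$\Psi_{j+1}-\Psi_j\ge\Psi_j\,\frac{(1-\omega)k}{1+\omega k}\ge\frac14\cdot\frac{Jk}{1+k}.$$
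Combining these two inequalities,
$$\mathbb E\Psi'_{j+1}-\Psi_{j+1}\ \ge\ J-5(\Psi_{j+1}-\Psi_j). \tag{13}$$

Define
$$K=\Big\lceil\frac5{\omega\eta^2}\Big\rceil+1,\qquad C=\frac5{\eta\,\omega^{K+1}},\qquad \Psi_*=\sum_{j=2}^{K+1}\Psi_j .$$
The last term of (13) telescopes when we sum over $j=1,\dots,K$. With (12), we obtain
$$\mathbb E\Psi'_*-\Psi_*\ \ge\ KJ-5\Psi_{K+1}\ \ge\ J-C(\eta V-J).$$
Equivalently,
$$(1+1/C)\,J\le\eta V+(\mathbb E\Psi_*'-\Psi_*)/C .$$

The potential $\Psi_*$ satisfies (P2), and (P1) gives $0\le\Psi_*\le2V/\omega^{K+1}\le CV$. Averaging and summing over time as before yields (11), with $\eta$ in place of $\delta^2$ and with $A=1+1/C$. Parts (a) and (b) now follow as in the proof of Theorem 2. ∎
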